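\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbf{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}{\operatorname{av}}
\begin{document}

{\LARGE \bf George Boole and the best}

{\LARGE \bf Bell inequalities at small angles}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract}

Two spins are measured along random axes which make a fixed angle
$\theta$. We determine, up to $o(\theta^3)$, the largest anticorrelation
that a local model can give. It equals
$1-2\theta/\pi+\Phi(\pi/\theta)\,\theta^3/\pi$, where $\Phi$ is a periodic
function given by a variational problem. The maximum of $\Phi$ is $1/6$
for general local models, and $5/48$ for those with perfect
anticorrelation along equal axes. The previously known upper and lower
bounds left a gap of order $\theta^2$. The argument is purely
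mathematical, and starts from the inequalities of Boole and Bonferroni.

\bigskip
{\bf 0. Preliminary remarks}

The inequalities of J Bell belong to a family of probabilistic
inequalities which goes back to G Boole. This was shown by Pitowsky, and
is presented in Rosinger, where spin measurements at multiples of $\pi/3$
serve to exhibit the conflict with Quantum Mechanics. Such a derivation
gives valid inequalities for a few selected directions. It leaves open
which inequality is the {\it best} one at a given angle, when all
directions in space are used.

That question was raised by Kent \& Pital\'ua-Garc\'ia. Let two spins be
measured along uniformly random axes at angle $\theta$. The singlet gives
the anticorrelation $\cos\theta$. A local model is a mixture of
strategies, in each of which the particles answer $f(x)$ and $-g(y)$ along
the axes $x$ and $y$. Here $f$ and $g$ are {\it colourings}, that is,
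measurable functions from the unit sphere $S$ to $\{-1,1\}$ which are odd,
since reversing an axis only exchanges the names of the two results. We
put
\[
B_2(\theta)=\sup_{f,g}\E f(x)g(y),\qquad
B_1(\theta)=\sup_f\E f(x)f(y). \tag{0.1}
\]
Thus $B_2$ is the best Bell bound for all local models, and $B_1$ is the
best one for models which always give opposite results along equal axes.
We write $B_P$, where $P\in\{1,2\}$ is the number of colourings. Finding
$B_P$ is known as the {\it grasshopper problem} on the sphere.

The hemispheres used by Bell give the value $1-2\theta/\pi$. From the
chained inequalities of Braunstein \& Caves, Kent \&
Pital\'ua-Garc\'ia obtained for small $\theta$ the upper bound in
\[
1-2\theta/\pi\ \le\ B_P(\theta)\ \le\ 1-2/k, \tag{0.2}
\]
where $k$ is the least multiple of $P$ with $k\theta\ge\pi$. The two sides
agree when $\pi/\theta$ is a multiple of $P$, and in general they differ
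by a quantity of order $\theta^2$. These authors asked whether
hemispheres are optimal for all small angles. Chistikov et al.\ showed
that, apart from the special angles just mentioned, they are not: small
cogs placed on the equator do better. Such cogs had been found in the
plane by Goulko \& Kent. Optimal colourings of the sphere were then
studied numerically by van Breugel, and by Llamas et al.\ in 2025 and
2026. To our knowledge, (0.2) has remained the best proved upper bound,
and the size of the gain over hemispheres has not been determined.

Here we find that gain to leading order, for both values of $P$ and all
small angles. The result is stated in section 2, and proved in sections 3
to 7. We use two classical facts on Legendre polynomials, recalled in
section 3, and the standard methods of rescaling and of counting
crossings along great circles. The extremal argument in section 7 follows
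the method of Korneichuk for classes with a concave modulus of continuity.

\bigskip
{\bf 1. Boole Type Inequalities}

It is convenient to allow $f$ and $g$ to be odd Borel functions with
values in $[-1,1]$. For $\lambda,\mu\in[-1,1]$, the number
$D(\lambda,\mu)=(1-\lambda\mu)/2$ is the probability that two independent
signs with means $\lambda,\mu$ differ. Boole's bound for the probability
of a union gives the first, and a direct check the second, of
\[
D(\lambda_0,\lambda_k)\le\sum_{j=1}^kD(\lambda_{j-1},\lambda_j),\qquad
|\lambda-\mu|\le2D(\lambda,\mu). \tag{1.1}
\]
For $k=2$ the first inequality already gives the contradiction with three
questions which is discussed in Rosinger.

Let $x$ be uniform on $S$, let $e$ be a uniform unit tangent vector at
$x$, and put $x_t=x\cos t+e\sin t$. The distribution of point and
direction is preserved by this motion. We denote by $\gamma$ the great
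circle through $(x,e)$, by $\av_e$ the mean over $e$, and by $\E[X;A]$
the expectation of $X$ times the indicator of $A$. Put
\[
p=\E D(f(x),g(x_\theta)),\qquad\text{so that}\qquad
\E f(x)g(x_\theta)=1-2p .
\]
For a great circle with arc length $t$, define
\[
p_\gamma=\frac1{4\pi}\int_0^{2\pi}
\big[D(f(t),g(t+\theta))+D(g(t),f(t+\theta))\big]\,dt .
\]
Then $p=\E p_\gamma$. Using $f$ and $g$ in turn along a chain of steps of
length $\theta$, we get from (1.1)
\[
\frac1{2\pi}\int_0^{2\pi}D(f(t),f(t+k\theta))\,dt\le k\,p_\gamma
\qquad(k\text{ even}). \tag{1.2}
\]

Let $\bar f(t)$ be the mean of $f$ on the arc $[t,t+2\theta]$, and let
$M_\gamma=\max|\bar f|$. Since $\bar f(t+\pi)=-\bar f(t)$, we have by
(1.1) and (1.2)
\[
4M_\gamma\le\int_0^{2\pi}|\bar f'|\,dt
=\frac1{2\theta}\int_0^{2\pi}|f(t+2\theta)-f(t)|\,dt
\le\frac{4\pi p_\gamma}\theta ,
\]
that is,
\[
p_\gamma\ge\frac\theta\pi\,M_\gamma . \tag{1.3}
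\]
Thus a great circle can do better than the hemispheres only if it
contains {\it no} arc of length $2\theta$ of a single colour. We shall see
that, for optimal strategies, such circles matter only very near one
equator.

\bigskip
{\bf 2. The Best Bell Inequalities}

Let $\omega$ be the even function of period 2 given by
\[
\omega(d)=\sqrt{d(2-d)},\qquad0\le d\le2 .
\]
Let ${\cal H}_P$ be the set of real functions of period $P$ such that
$|h(\tau)-h(\tau')|\le\omega(\tau-\tau')$ for all $\tau,\tau'$. A
continuous function $h(s,\tau)$ on ${\mathbb R}^2$, uniformly Lipschitz
in $s$, is called {\it admissible} for $\alpha\in{\mathbb R}$ if
\[
h(s,\cdot)\in{\cal H}_P,\qquad h(s+\pi,\tau+\alpha)=-h(s,\tau). \tag{2.1}
\]
With $h_s=\partial h/\partial s$, and the supremum taken over admissible
$h$, we define
\[
J(h)=\frac1{\pi P}\int_0^\pi\!\!\int_0^P(h^2-h_s^2)\,d\tau\,ds,\qquad
\Phi_P(\alpha)=\sup_hJ(h). \tag{2.2}
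\]
Clearly $\Phi_P$ is nonnegative and has period $P$. Replacing $s$ by $-s$
shows that it is even. Convolution preserves (2.1), so smooth functions
give the same supremum.

{\bf Theorem.} {\it For $P=1,2$ the function $\Phi_P$ is continuous, and
as $\theta\to0$,
\[
B_P(\theta)=1-\frac{2\theta}\pi
+\Phi_P\Big(\frac\pi\theta\Big)\frac{\theta^3}\pi+o(\theta^3). \tag{2.3}
\]
Moreover $\Phi_P(0)=0$, and for $0\le\alpha\le P$,
\[
\frac{\alpha(P-\alpha)}8\le\Phi_P(\alpha)\le\Phi_P(P/2)
=\frac P8-\frac{P^2}{48}. \tag{2.4}
\]
For small $\alpha>0$, the value $\Phi_P(\alpha)$ lies between two positive
constant multiples of $\alpha\log(1/\alpha)$.}

In particular, we obtain the Bell inequalities
\[
B_2(\theta)\le1-\frac{2\theta}\pi+\frac{\theta^3}{6\pi}+o(\theta^3),\qquad
B_1(\theta)\le1-\frac{2\theta}\pi+\frac{5\theta^3}{48\pi}+o(\theta^3).
\tag{2.5}
\]
Both constants are {\it best possible}. Equality holds along
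$\theta=\pi/(2n+1)$ in the first case, and along $\theta=2\pi/(2n+1)$ in
the second.

\bigskip
{\bf 3. Optimal Strategies}

In what follows $\theta$ is small, $\lesssim$ means inequality up to an
absolute constant, and $K(x,r)$ is the closed cap of centre $x$ and
radius $r$. Integrals over $S$ are taken with respect to area.

The operator $T_tf(x)=\av_ef(x_t)$ multiplies spherical harmonics of
degree $\ell$ by $L_\ell(\cos t)$, where $L_\ell$ is the Legendre
polynomial. For $\ell\ge1$ and $0<t<\pi$ one has
\[
|L_\ell(\cos t)|\le\Big(\frac2{\pi\ell\sin t}\Big)^{1/2},\qquad
\Big|\frac d{dt}L_\ell(\cos t)\Big|\le\ell ,
\]
see Szeg\H{o}, Theorems 7.3.3 and 1.22.1. Hence $T_t$ is compact on
$L^2(S)$, and is continuous in norm for $0<t<\pi$. Write $T=T_\theta$,
and let $A_\delta$ be the mean over caps of radius $\delta\theta$. It is
a mixture of the $T_t$ with $t\le\delta\theta$, so that
\[
\|T-TA_\delta\|\le\sup_{\ell\ge1}\,(\ell\theta)^{-1/2}
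\min\{2,\ell\delta\theta\}\le\sqrt{2\delta}. \tag{3.1}
\]

By compactness of $T$, the minimum of $p$ over odd $f,g$ with values in
$[-1,1]$ is attained, and likewise under the condition $f=g$, which we
impose when $P=1$. {\it In sections 3 to 5, $(f,g)$ is such a minimizer.}
Then $B_P\le1-2p$. Comparison with hemispheres gives $p\le\theta/\pi$,
that is,
\[
\int_S\rho=4\pi p\le4\theta,\qquad\text{where }\rho=(1-f\,Tg)/2 .
\tag{3.2}
\]
The first order condition for a minimum over a convex set gives, in both
cases, $f=\sgn Tg$ almost everywhere on $\{Tg\ne0\}$, and the same with
$f,g$ exchanged. Consequently, for either sign $\sigma=\pm1$,
\[
1-\sigma f\le2\,[T(1-\sigma g)]^2,\qquad
1-\sigma g\le2\,[T(1-\sigma f)]^2 . \tag{3.3}
\]

Let $\theta$ run through a sequence tending to 0. For each $\theta$
choose an equator and a longitude $s_0$, and let the point
$(\tau,a)\in{\mathbb R}^2$ stand for the point of longitude
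$s_0+\theta\tau$ and latitude $\theta a$. Along a subsequence, $f$ and
$g$, read in these charts, converge weakly on bounded sets to functions
$u,v:{\mathbb R}^2\to[-1,1]$. We call $(u,v)$ a {\it local limit}.

{\bf Lemma 1.} {\it For continuous $\Psi$ of compact support in
${\mathbb R}^2\times{\mathbb R}^2$, read on $S\times S$ through the
charts,
\[
\theta^{-2}\!\int_S\av_e\,\Psi(x,x_\theta)f(x)g(x_\theta)\,dx\ \to\
\int_{{\mathbb R}^2}\av_e\,\Psi(y,y+e)u(y)v(y+e)\,dy .
\]}

{\bf Proof.} By the Stone--Weierstrass theorem we may take
$\Psi(y,y')=\Psi_1(y)\Psi_2(y')$. The left side is then
$\theta^{-2}\langle\Psi_1f,T(\Psi_2g)\rangle$. By (3.1), replacing $T$
with $TA_\delta$ changes it by $O(\sqrt\delta)$. For fixed $\delta$, the
functions $A_\delta(\Psi_2g)$ are equicontinuous in the charts, whose
rescaled metrics tend to the Euclidean one. They therefore converge
uniformly to the means of $\Psi_2v$ over discs of radius $\delta$, and we
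can pass to the limit in $\theta$. Finally, let $\delta\to0$. $\Box$

The same holds with $f,g$ exchanged or replaced by 1. Since all
integrands are bounded, $\Psi$ may also be the indicator of a disc or a
rectangle in the first variable.

We measure how much the colours are mixed near $x$ by
\[
m(x)=\min_{\sigma=\pm1}\ \theta^{-2}\int_{K(x,3\theta)}(2-\sigma f-\sigma g),
\qquad I=\{x:m(x)>m_0\}.
\]

{\bf Lemma 2.} {\it For a suitable absolute constant $m_0\in(0,1)$,
\[
m(x)\lesssim2^{-\dist(x,I)/(2\theta)}\quad(x\in S),\qquad
\int_{K(x,4\theta)}\rho\gtrsim\theta^2\quad(x\in I). \tag{3.4}
\]}

{\bf Proof.} Suppose that $\mu=\sup\{m(y):y\in K(x,2\theta)\}\le m_0$.
The minimizing sign $\sigma$ is the same at all these $y$. Indeed, all the
caps $K(y,3\theta)$ contain $K(x,\theta)$, and the integrands for the two
signs add up to 4. An absolute number $n_0$ of these caps cover
$K(x,4\theta)$. Let $w_1,w_2$ be $1-\sigma f$ and $1-\sigma g$ on
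$K(x,4\theta)$, and 0 elsewhere. Then $0\le w_j\le2$ and
$\int(w_1+w_2)\le n_0\mu\theta^2$. By (3.1),
\[
\|Tw_j\|_2^2\le2\|A_\delta w_j\|_2^2+4\delta\|w_j\|_2^2
\lesssim\Big(\frac{n_0m_0}{\delta^2}+\delta\Big)\int w_j .
\]
Choosing first $\delta$ and then $m_0$ small, we get
$\|Tw_j\|_2^2\le\int w_j/(4n_0)$. Integration of (3.3) over
$K(x,3\theta)$ now gives $m(x)\le\mu/2$. By induction,
$m(x)\le2^{-j}m_0$ when $\dist(x,I)>2j\theta$. As $m$ is bounded, the
first estimate follows. In particular, $I$ is not empty, since $f$ is odd.

If the second estimate failed, Lemma 1 would give a local limit, centred
at points of $I$, with $u(y)v(y+e)=1$ for almost all $e$ and $|y|<4$.
Then $u(y)=u(y+e-e')=\pm1$ almost everywhere, as long as both points lie
in that disc. Since $e-e'$ has a positive density near 0, the function
$u$ equals a constant sign $\sigma$ in the disc, and $v=\sigma$ for
$|y|<3$. Hence $m\to0$ at the centres, a contradiction. $\Box$

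For a great circle $\gamma$, put
$r(\gamma)=\theta^{-1}\max_{x\in\gamma}\dist(x,I)$. The distance between
two great circles will mean their angle.

{\bf Lemma 3.} {\it We have $\E(1-M_\gamma)\lesssim\theta^2$. Also, there
is a function $\varepsilon(r)$, independent of $\theta$ and tending to 0
as $r\to\infty$, such that
\[
\E[\,1-M_\gamma\,;\ r(\gamma)>r\,]\le\varepsilon(r)\,\theta^2 . \tag{3.5}
\]}

{\bf Proof.} By (3.2) and (3.4), the set $I$ is covered by $O(1/\theta)$
caps of radius $9\theta$. So for $r\ge1$ its
$(r+1)\theta$-neighbourhood has area at most $c_1r^2\theta$.

Take $n$ circles with $r(\gamma)\le r$, whose mutual angles are at least
$\beta$. Their $\theta$-neighbourhoods have area at least $\theta$ each,
and any two meet in an area at most $c_2\theta^2/\beta$. Bonferroni's
inequality gives
\[
n\theta-c_2n^2\theta^2/\beta\le c_1r^2\theta .
\]
This is false for $n=\lfloor2c_1r^2\rfloor+1$ and $\beta=2c_2n\theta$.
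Therefore the circles with $r(\gamma)\le r$ are covered by $O(r^2)$ balls
of radius $O(r^2\theta)$, and hence by $O(r^6)$ balls of radius
$\theta/2$.

Thus the circles with $j\le r(\gamma)<j+1$ are covered by $O((j+1)^6)$
balls of radius $\theta$, centred at circles of the same family. Let
$\gamma_0$ be such a centre, take $x_0\in\gamma_0$ with
$\dist(x_0,I)\ge j\theta$, and let $\sigma$ be the minimizing sign at
$x_0$. Each $\gamma$ in the ball has an arc of length $2\theta$ inside
$K(x_0,3\theta)$, so
\[
1-M_\gamma\le\frac1{2\theta}\int_{\gamma\cap K(x_0,3\theta)}(1-\sigma f)\,dt .
\]
At any given point, only a fraction $O(\theta)$ of the directions gives
circles in the ball. By Fubini's theorem, the ball contributes
$O(\theta^2m(x_0))=O(\theta^22^{-j/2})$ to $\E(1-M_\gamma)$. Both claims
follow, since $\sum(j+1)^62^{-j/2}$ converges. $\Box$

Together with (1.3), this already gives
$B_P(\theta)\le1-2\theta/\pi+O(\theta^3)$. To find the coefficient, we
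need the shape of the border between the colours.

\bigskip
{\bf 4. The Border between the Colours}

{\bf Lemma 4.} {\it Along a subsequence, $f$ and $g$ converge weakly to
$F(x)=\sgn(x\cdot\nu)$ for some $\nu\in S$. Along that subsequence,
\[
\E\big[(1+f(x))(1-g(x_\theta))+(1+g(x))(1-f(x_\theta))\,;\ e\cdot\nu>0\big]
=o(\theta), \tag{4.1}
\]
\[
\int_{|x\cdot\nu|>\delta}\rho=o(\theta)\qquad\text{for each }\delta>0 .
\tag{4.2}
\]}

{\bf Proof.} Let $F$ be a weak limit of $f$. Since
$\E|f(x)-g(x_\theta)|\le2p\to0$, it is also the weak limit of $g$. Put
$c(t)=\E F(x)F(x_t)$. We apply (1.2) with $k\theta\to t$. The compactness
and continuity of $T_t$ give $c(t)\ge1-2t/\pi$ for $0<t<\pi$. As
$c(\pi-t)=-c(t)$,
\[
|\E F(x)x|^2=\int_0^{\pi/2}c(t)\cos t\sin t\,dt
\ge\int_0^{\pi/2}\Big(1-\frac{2t}\pi\Big)\cos t\sin t\,dt=\frac14 .
\]
But $|F|\le1$, and $\E|x\cdot\nu|=1/2$ for every unit vector $\nu$. Hence
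$F=\sgn(x\cdot\nu)$, where $\nu$ is the direction of $\E F(x)x$.

Let $\psi(x,e)=\eta(e\cdot\nu)\chi(x\cdot\nu)$. Here $\eta$ is smooth,
odd and nondecreasing, with $|\eta|\le1$, while $\chi$ is smooth and
supported in $[-\delta,\delta]$, with $0\le\chi\le1=\chi(0)$. Let $\psi'$
be the derivative of $\psi$ along great circles, and let $i$ be the angle
between $\gamma$ and the equator of $\nu$. By invariance of the measure
and weak convergence,
\begin{align*}
\E\,\psi\,[g(x_\theta)-f(x)+f(x_\theta)-g(x)]
&=-2\theta\,\E\psi'F+o(\theta)\\
&=\frac{4\theta}\pi\,\E\eta(\sin i)+o(\theta).
\end{align*}
In the last step we integrated over each great circle, on which $F$ jumps
at two points, where $\psi=\pm\eta(\sin i)$. Now use the identity
\[
1-\lambda\mu-\psi(\mu-\lambda)
=\tfrac12(1+\psi)(1+\lambda)(1-\mu)+\tfrac12(1-\psi)(1-\lambda)(1+\mu)
\]
for $(\lambda,\mu)=(f(x),g(x_\theta))$ and for
$(\lambda,\mu)=(g(x),f(x_\theta))$. Since $4p\le4\theta/\pi$, the two
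expectations add up to at most
\[
\frac{4\theta}\pi\big(1-\E\eta(\sin i)\big)+o(\theta).
\]
The expression in the identity is always nonnegative. It is at least
$(1+\lambda)(1-\mu)/2$ where $e\cdot\nu>0$, and equals $1-\lambda\mu$
where $|x\cdot\nu|>\delta$. Letting $\eta$ approach the sign function, we
obtain (4.1) and (4.2). $\Box$

So a step to the north almost never leads from $+$ to $-$. The next lemma
shows how this produces the function $\omega$.

{\bf Lemma 5.} {\it Let $u,v:{\mathbb R}^2\to[-1,1]$ be measurable, with
$u=v$ if $P=1$. Suppose that, for almost all $y$ and almost all $e$ in the
upper half of the unit circle,
\[
(1+u(y))(1-v(y+e))=(1+v(y))(1-u(y+e))=0 . \tag{4.3}
\]
Then either $u=v$ is a constant sign, or there is $h\in{\cal H}_P$ such
that almost everywhere
\[
u(\tau,a)=\sgn(a-h(\tau)),\qquad v(\tau,a)=\sgn(a-h(\tau+1)). \tag{4.4}
\]}

{\bf Proof.} The sum of the unit vectors with arguments $\phi\pm\beta$ is
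$2\cos\beta\,(\cos\phi,\sin\phi)$. Hence the sums of two distinct vectors
of the open upper half circle form the open set
\[
\Lambda=\{(d,z):z>\omega(d),\ d^2+z^2<4\},
\]
and the sum is a local diffeomorphism onto $\Lambda$. By (4.3), for
almost every $y$ with $u(y)>-1$ we have $u=1$ almost everywhere on
$y+\Lambda$.

Let $X$ be the essential support of $1+u$. Since $\Lambda$ is open, for
{\it every} $y\in X$ each point of $y+\Lambda$ has a neighbourhood on
which $u=1$ almost everywhere. In particular, such a point lies in $X$,
and the statement can be iterated. Now $\Lambda$ contains all $(0,z)$
with $0<z<2$, as well as points arbitrarily near $(\pm2,0)$. So every
$(d,z)$ with $z>\omega(d)$ is a finite sum of elements of $\Lambda$.

It follows that $h(\tau)=\inf\{a:(\tau,a)\in X\}$ satisfies
$h(\tau')\le h(\tau)+\omega(\tau'-\tau)$, and that $u=1$ above its graph,
while $u=-1$ below. Either $h$ is identically $\pm\infty$, or
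$h\in{\cal H}_2$. Taking $e$ near $(\pm1,0)$ in (4.3), we find $v=1$ for
$a>h(\tau+1)$, and $v=-1$ for $a<h(\tau+1)$. If $u=v$, then $h$ has
period 1. $\Box$

{\bf Lemma 6.} {\it Along the sequence of Lemma 4, let
$\gamma_0=\gamma_0(\theta)$ be great circles with $r(\gamma_0)\le r_0$.
Take $\gamma_0$ as equator, with the north pole on the side of $\nu$.

(a) There are sets $\Sigma=\Sigma(\theta)$ of longitudes, of measure
$2\pi-o(1)$, such that every local limit at longitudes $s_0\in\Sigma$ has
the form (4.4), with $|h|\le r_0+5$.

(b) If $\gamma_1=\gamma_1(\theta)$ are great circles with $r(\gamma_1)$
bounded, then the angle between $\gamma_0$ and $\gamma_1$ is $O(\theta)$.}

{\bf Proof.} (a) By (3.4), near any arc of $\gamma_0$ of fixed length
the integral of $\rho$ is at least a positive constant times $\theta$. So
(4.2) forces $\gamma_0$ to converge to the equator of $\nu$.

Let $\kappa(x)$ be the mean over $e$ of the integrand in (4.1), the
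indicator included. Then $\int\kappa\le\zeta\theta$, for some $\zeta\to0$
with $\zeta\ge\theta$. Consider the caps of radius $\zeta^{-1/3}\theta$
centred on $\gamma_0$. The mean, over their centres, of the integral of
$\kappa$ on them is $O(\zeta^{2/3}\theta^2)$. Let $\Sigma$ be the set of
centres for which that integral is at most $\zeta^{1/3}\theta^2$. Its
complement has measure $O(\zeta^{1/3})$.

By Lemma 1, the local limits at points of $\Sigma$ satisfy (4.3). There
is a point of $I$ within $(r_0+1)\theta$ of the origin of each chart.
Therefore $u,v$ are not equal to one constant sign on some disc of radius
3, centred within $r_0+1$ of the origin. Lemma 5 gives (4.4), and
$|h|\le r_0+5$ follows because the oscillation of $h$ is at most 1.

(b) For a pair (4.4), and $e=(e_1,e_2)$, periodicity gives
\[
\int_{[-1,1]\times{\mathbb R}}(v(y+e)-u(y))\,dy=4e_2 .
\]
The integrand vanishes outside $Q=[-1,1]\times[-r_0-6,r_0+6]$. By (1.1),
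the integral of $\av_eD(u(y),v(y+e))$ over $Q$ is at least
$2\av_e|e_2|=4/\pi$. Let $Q(s)\subset S$ be the image of $Q$ in the chart
at longitude $s$. By (a) and Lemma 1, applied to arbitrary subsequences,
\[
\int_{Q(s)}\rho\ge(4/\pi-o(1))\,\theta^2\qquad\text{uniformly in }s\in\Sigma .
\]
A point of $S$ lies in $Q(s)$ for a set of $s$ of length at most
$2\theta$. Hence the union of the $Q(s)$, over any subset of $\Sigma$ of
measure $2\pi-o(1)$, carries at least $(4-o(1))\theta$ of the integral of
$\rho$. The same holds for $\gamma_1$.

Suppose that the angle $\beta$ between the two circles satisfies
$\beta/\theta\to\infty$ along a subsequence. On both circles, discard the
points within $\sqrt{\theta/\beta}$ of the two intersections. The
remaining points are at distance $\gtrsim\sqrt{\beta\theta}$ from the
other circle, so the two unions become disjoint. This gives
$\int\rho\ge(8-o(1))\theta$, contrary to (3.2). $\Box$

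\bigskip
{\bf 5. The Upper Bound}

We first describe the circles near a given equator. Orient each great
circle towards the east. Let $s$ be the longitude, $z$ the latitude, and
$\phi$ the angle of the direction $e$ from east towards north. Along the
circle, whose inclination is denoted by $i$,
\[
z'=\sin\phi,\qquad s'=\frac{\cos\phi}{\cos z},\qquad|\phi'|\le|\tan z|,
\qquad\cos i=\cos z\cos\phi . \tag{5.1}
\]
The probability that $i>R\theta$ is $\cos R\theta$. For $i\le R\theta$,
with $R$ fixed, write $z=\theta a$ and $\phi=\theta b$. The probability
measure becomes
\[
\frac{\theta^2}{2\pi}\,\cos(\theta a)\,da\,db\,\frac{ds}{2\pi}, \tag{5.2}
\]
and the domain $\Omega_\theta$ of $(a,b)$ tends to the disc
$a^2+b^2\le R^2$. For bounded $t$, the point $x_t$ has longitude
$s+t+O(\theta^2)$ and latitude $\theta(a\cos t+b\sin t)+O(\theta^3)$.

Now let $\theta\to0$ with $\pi/\theta\to\alpha$ modulo $P$, and write
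\[
p=\frac\theta\pi-\frac{G\,\theta^3}{2\pi},\qquad\text{so that}\qquad
1-2p=1-\frac{2\theta}\pi+\frac{G\,\theta^3}\pi .
\]
By (1.3) and Lemma 3, $G$ is bounded. We claim that
\[
\limsup G\le\Phi_P(\alpha). \tag{5.3}
\]
We may assume that $G$ converges, and that Lemma 4 applies. If
$\inf_\gamma r(\gamma)$ is unbounded, then (1.3) and (3.5) give
$\lim G\le0$. Otherwise choose $\gamma_0$ as in Lemma 6, and take it as
equator.

Fix $r$. By Lemma 6(b), if $R$ is large enough, then all circles with
$r(\gamma)\le r$ have $i\le R\theta$. Thus (1.3) and (3.5) yield
\[
\E[\,p_\gamma\,;\ i>R\theta\,]\ge
\frac\theta\pi\big(\cos R\theta-\varepsilon(r)\theta^2\big). \tag{5.4}
\]

For the other circles, fix $N\ge3$, put $t=\pi/N$, and choose an even $k$
with $k\theta=t+O(\theta)$. We also take $R$ large in terms of $N$ and
$r_0$. By (1.2) and (5.2),
\[
\E[\,p_\gamma\,;\ i\le R\theta\,]\ge
\frac{\theta^2}{2\pi k}\int_0^{2\pi}Z(s)\,\frac{ds}{2\pi}, \tag{5.5}
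\]
where
\[
Z(s)=\int_{\Omega_\theta}D(f(x),f(x_{k\theta}))\cos(\theta a)\,da\,db .
\]
The function $Z$ is nonnegative and bounded, and it has the same mean as
\[
\bar Z(s)=\frac1{NP}\sum_{j=0}^{N-1}\int_0^PZ(s+jk\theta+\theta\tau)\,d\tau .
\]
We can therefore choose $s_0$ so that $\bar Z(s_0)$ exceeds that mean by
at most $o(1)$, and so that all the longitudes $s_0+jk\theta$, for
$0\le j\le N$, lie in $\Sigma$. Pass to local limits at these longitudes,
and denote their border functions by $h_0,\dots,h_N\in{\cal H}_P$. The
number $Nk-\pi/\theta$ is bounded, and tends to $-\alpha$ modulo $P$.
Since $f$ is odd, it follows that
\[
h_N(\tau+\alpha)=-h_0(\tau). \tag{5.6}
\]

The limits take only the values $\pm1$, so the weak convergence in the
charts is also convergence in $L^1$ on bounded sets. In the $j$-th term
of $\bar Z(s_0)$, the point $x$ has coordinates $(\tau,a)$ in the $j$-th
chart. The point $x_{k\theta}$ has coordinates
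$(\tau+o(1),\,a\cos t+b\sin t+o(1))$ in the next one. Both points have
uniformly bounded densities in their charts, because the motion along
great circles preserves the measure and the inclination. So we may
replace $f$ by its two limits, and then apply bounded convergence, those
limits being continuous almost everywhere. We obtain
\[
\bar Z(s_0)\to\frac1{NP}\sum_{j=0}^{N-1}\int_0^PV_j(\tau)\,d\tau ,
\]
where $V_j(\tau)$ is the area of the part of the disc $a^2+b^2\le R^2$ on
which $a-h_j(\tau)$ and $a\cos t+b\sin t-h_{j+1}(\tau)$ have opposite
signs.

This part is a double wedge. To find its area, put for $0\le\xi\le t$
\[
h(jt+\xi,\tau)=\frac{h_j(\tau)\sin(t-\xi)+h_{j+1}(\tau)\sin\xi}{\sin t}.
\]
As $\xi$ runs from 0 to $t$, the line $a\cos\xi+b\sin\xi=h(jt+\xi,\tau)$
turns about the vertex of the wedge and sweeps it out. By our choice of
$R$, the vertex lies inside the disc. It divides the chord into pieces of
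lengths $\sqrt{R^2-h^2}\pm h_s$. In polar coordinates about the vertex,
\[
V_j(\tau)=\int_{jt}^{(j+1)t}(R^2-h^2+h_s^2)\,ds .
\]
Hence $\bar Z(s_0)\to t\,(R^2-J(h))$. Adding (5.4) and (5.5), and using
$t/k\sim\theta$, we find that the terms in $R^2$ cancel, and
\[
\lim G\le J(h)+2\varepsilon(r).
\]

By (5.6), $h$ extends to ${\mathbb R}^2$ so as to satisfy the second
condition in (2.1). The two coefficients in its definition are
nonnegative, with sum at most $1/\cos(t/2)$. So $h\cos(t/2)$ is
admissible, and
\[
\lim G\le\frac{\Phi_P(\alpha)}{\cos^2(\pi/2N)}+2\varepsilon(r).
\]
Letting $r$ and $N$ tend to infinity proves (5.3).

\bigskip
{\bf 6. Strategies with Cogs}

Again let $\theta\to0$ with $\pi/\theta\equiv\alpha+\zeta$ modulo $P$,
where $\zeta\to0$. Take a smooth $h^*$ admissible for $\alpha$, fix
$0<\delta<1$, and put
\[
h(s,\tau)=(1-\delta)\,h^*(s,\tau-\zeta s/\pi).
\]
This function is admissible for $\pi/\theta$, with $(1-\delta)\omega$ in
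place of $\omega$. Its derivatives of each order are bounded uniformly in
$\theta$. Let $H$ be a common bound for $|h|+|h_s|$. Define
\[
f=\sgn\big(z-\theta h(s,s/\theta)\big),\qquad
g=\sgn\big(z-\theta h(s,s/\theta+1)\big). \tag{6.1}
\]
By (2.1) these are colourings, up to null sets, and they coincide when
$P=1$.

Consider a step of length $\theta$ to the east, with increments
$\Delta s,\Delta z$, which starts with one of the two colourings and ends
with the other. The two colours are the signs of
\[
W_0=\frac z\theta-h(s,\tau),\qquad
W_1=\frac{z+\Delta z}\theta
-h\Big(s+\Delta s,\ \tau+\frac{\Delta s}\theta-1\Big),
\]
where $\tau$ is $s/\theta$ or $s/\theta+1$. If they differ, then the step
lies in the strip $|z|\le(H+1)\theta$. There (5.1) shows that $\phi$
varies by $O(\theta^2)$ along the step, and that
\[
\Delta z/\theta=\sin\phi+O(\theta^2),\qquad
\Delta s/\theta=\cos\phi+O(\theta^2). \tag{6.2}
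\]

{\it Circles with $i>R\theta$.} Since $\omega(1-\cos\phi)=|\sin\phi|$,
a step in the strip satisfies
\[
|W_1-W_0-\sin\phi|\le(1-\delta)|\sin\phi|+O(\theta),
\]
with a constant independent of $R$. Also
$|\phi|\ge i-|z|\ge(R-H-1)\theta$. So, for $R$ large enough, $W_1-W_0$
has the sign of $\phi$. The colour can thus change from $-$ to $+$ only
on a rising step, and from $+$ to $-$ only on a falling one.

Along a chain which uses $f$ and $g$ in turn, two successive changes are
therefore separated by an extremum of the latitude. Consequently, $k$
steps contain at most $k\theta/\pi+2$ changes. For even $k$ and a uniform
starting point, the expected number of changes is $kp_\gamma$. Letting
$k\to\infty$, we get $p_\gamma\le\theta/\pi$.

{\it Circles with $i\le R\theta$.} In the coordinates of (5.2), we have
by (6.2)
\[
W_0=a-h(s,\tau),\qquad
W_1=W_0+\theta\,(b-h_s(s,\tau))+O(\theta^2).
\]
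For given $s$ and $b$, a change of colour confines $a$ to an interval of
length $\theta|b-h_s|+O(\theta^2)$, situated within $O(\theta)$ of $h$.
The condition $i\le R\theta$ then requires $|b|\le\sqrt{R^2-h^2}+o(1)$.
As $R>H$,
\[
\int_{|b|\le\sqrt{R^2-h^2}}|b-h_s|\,db=R^2-h^2+h_s^2 .
\]
For either choice of $\tau$, the mean over $s$ of
$(h^2-h_s^2)(s,\tau)$ tends to $(1-\delta)^2J(h^*)$, because the function
is uniformly continuous, and periodic in the fast variable $\tau$.

Adding the two contributions, we obtain
\begin{align*}
p&\le\frac\theta\pi\cos R\theta
+\frac{\theta^3}{2\pi}\big(R^2-(1-\delta)^2J(h^*)+o(1)\big)\\
&=\frac\theta\pi-\frac{\theta^3}{2\pi}\big((1-\delta)^2J(h^*)+o(1)\big).
\end{align*}
Since $\delta$ and $h^*$ are arbitrary, this and (5.3) show that
\[
G_P(\theta):=\frac\pi{\theta^3}\Big(B_P(\theta)-1+\frac{2\theta}\pi\Big)
\to\Phi_P(\alpha)
\]
along every sequence $\theta\to0$ with $\pi/\theta\to\alpha$ modulo $P$.

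If $\alpha_j\to\alpha$, we can choose $\theta_j\to0$ with
$\pi/\theta_j\equiv\alpha_j$ and $G_P(\theta_j)-\Phi_P(\alpha_j)\to0$.
Hence $\Phi_P$ is continuous. The compactness of
${\mathbb R}/P{\mathbb Z}$ now gives (2.3).

\bigskip
{\bf 7. The Sharp Constants}

It remains to prove the statements about $\Phi_P$.

{\it The upper bound in (2.4).} Let $h$ be admissible, and let
$\bar h(s)$ be its mean over $\tau$. Since $\bar h(s+\pi)=-\bar h(s)$,
Wirtinger's inequality and then Jensen's give
\[
\int_0^\pi\bar h^2\,ds\le\int_0^\pi\bar h'^{\,2}\,ds
\le\frac1P\int_0^\pi\!\!\int_0^Ph_s^2\,d\tau\,ds .
\]
So $J(h)$ is at most the largest variance of a function in ${\cal H}_P$.

Take such a function with mean 0, and let $q$ be its increasing
rearrangement on $[0,1]$, which is continuous. If $q(y')<q(y)$, then two
disjoint arcs of ${\mathbb R}/P{\mathbb Z}$ lead from the level $q(y')$
to the level $q(y)$, and their total length is at most $P(y-y')$.
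Therefore
\[
q(y)-q(y')\le\omega\big(P(y-y')/2\big)\qquad(y'\le y). \tag{7.1}
\]
We may assume $q$ strictly increasing: add $\delta(y-1/2)$ to it, add
$\delta$ to the right side of (7.1), and let $\delta\to0$ at the end.

Let $y_0$ be the zero of $q$. As in the Korneichuk--Stechkin lemma, we
pair the points $y_-<y_0<y_+$ by
\[
\int_{y_0}^{y_+}q=-\int_{y_-}^{y_0}q=w .
\]
Put $q_+=q(y_+)$, $q_-=-q(y_-)$ and $L=y_+-y_-$. Since $q$ has mean 0,
the length $L$ runs from 0 to 1, and $dL=(1/q_++1/q_-)\,dw$. By (7.1),
\begin{align*}
\int_0^1q^2\,dy&=\int(q_++q_-)\,dw=\int_0^1q_+q_-\,dL\\
&\le\frac14\int_0^1\omega(PL/2)^2\,dL=\frac P8-\frac{P^2}{48}.
\end{align*}

{\it Equality at $\alpha=P/2$.} Let $Y(\tau)$ be the triangular wave
which equals $\tau$ on $[-P/4,P/4]$ and satisfies
$Y(\tau+P/2)=-Y(\tau)$. Put
\[
h(\tau)=\tfrac12\,\omega(2Y(\tau))\,\sgn Y(\tau). \tag{7.2}
\]
For $y,y'\in[-1/2,1/2]$, the concavity of $\omega$ on $[0,1]$ gives
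\[
\tfrac12\,|\omega(2y)\sgn y-\omega(2y')\sgn y'|\le\omega(y-y').
\]
Indeed, for equal signs the left side is at most
$\omega(2|y-y'|)/2\le\omega(y-y')$, and for opposite signs it is a mean
of two values of $\omega$. Since $Y$ is 1-Lipschitz and has period $P$,
it follows that $h\in{\cal H}_P$. Thus $h$, taken independent of $s$, is
admissible for $P/2$, and
\[
J(h)=\frac4P\int_0^{P/4}\tau(1-\tau)\,d\tau=\frac P8-\frac{P^2}{48}.
\]

{\it The lower bound in (2.4).} Take
\[
h=\frac P4\,\sin\Big(\frac{2\pi\tau}P+\lambda s\Big),\qquad
\lambda=1-\frac{2\alpha}P .
\]
It is admissible, because
$(P/2)|\sin(\pi d/P)|\le\sin(\pi d/2)\le\omega(d)$ for $0\le d\le1$. And
$J(h)=P^2(1-\lambda^2)/32=\alpha(P-\alpha)/8$.

{\it The behaviour near $\alpha=0$.} Let $c_j(s)$ be the Fourier
coefficients in $\tau$ of an admissible $h$. By (2.1), $c_j$ contains
only frequencies $\lambda$ for which $\lambda+2j\alpha/P$ is an odd
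integer. For these, $1-\lambda^2\le\min\{1,4|j|\alpha\}$, and so
\[
J(h)\le\frac1\pi\int_0^\pi\sum_j\min\{1,4|j|\alpha\}\,|c_j(s)|^2\,ds .
\]
In particular, $\Phi_P(0)=0$. Parseval's identity for
$h(s,\tau+2^{-n-2}P)-h(s,\tau)$, with $\omega(d)^2\le2|d|$, shows that
the sum of $|c_j|^2$ over $2^n\le|j|<2^{n+1}$ is $O(2^{-n})$. Hence
\[
\Phi_P(\alpha)\lesssim\sum_{n\ge0}\min\{2^{-n},\alpha\}
\lesssim\alpha\log(1/\alpha).
\]
Conversely, put $\lambda_n=1-2^{n+1}\alpha/P$, and sum over those
$n\ge0$ for which $\lambda_n\ge0$:
\[
h=c\sum_n2^{-n/2}\sin\Big(\frac{2^{n+1}\pi\tau}P+\lambda_ns\Big).
\tag{7.3}
\]
For $0\le d\le1$ we have
$\sum_n2^{-n/2}\min\{1,2^nd\}\lesssim\sqrt d\le\omega(d)$. So $h$ is
admissible for a small absolute $c>0$, and
\[
J(h)=\frac{c^2}2\sum_n2^{-n}(1-\lambda_n^2)\ge\sum_n\frac{c^2\alpha}P
\gtrsim\alpha\log(1/\alpha).
\]
The Theorem is proved. $\Box$

\bigskip
{\bf 8. Locality versus Nonlocality}

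The amount by which the singlet exceeds every local model at a small
angle is now known to third order:
\[
\cos\theta-B_P(\theta)=\frac{2\theta}\pi-\frac{\theta^2}2
-\Phi_P\Big(\frac\pi\theta\Big)\frac{\theta^3}\pi+o(\theta^3).
\]
The first two terms are those obtained by comparison with Bell's
hemispheres. All the further freedom of local models enters only in the
third.

The use of the whole sphere is essential. If the axes are confined to one
great circle, Chistikov et al.\ showed that local models come arbitrarily
near perfect anticorrelation whenever $\theta/\pi$ is irrational. Lemma 3
shows why this is of so little help on the sphere: the total advantage
which an optimal strategy draws from such circles is that of a set of
circles of measure $O(\theta^2)$.

The proof also describes good strategies. For $P=2$, the border (7.2)
becomes in (6.1) a chain of semicircles of diameter $\theta$, lying in
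turn above and below the equator, with the two colourings in opposite
phase. For $P=1$, it consists of pointed arches made of arcs of the same
circles. Smoothed versions of these borders approach the constants in
(2.5). Their numbers of cogs, $\pi/\theta$ and $2\pi/\theta$
respectively, agree with those found numerically by Llamas et al. Near
the angles at which hemispheres are optimal, the order
$\alpha\log(1/\alpha)$ is reached by (7.3), which has cogs on many scales
at once.

Let us finally note the limits of the result. It is asymptotic, and the
proof gives no rate for the term $o(\theta^3)$. We have $\Phi_P$ in
closed form only at the multiples of $P/2$. The exact value of
$B_P(\theta)$ at a general fixed angle remains open.

\bigskip
{\bf References}

Bell J S: On the Einstein Podolsky Rosen paradox. Physics 1 (1964),
195--200.

Boole G: An Investigation of the Laws of Thought. London, 1854.

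Braunstein S L, Caves C M: Wringing out better Bell inequalities. Annals
of Physics 202 (1990), 22--56.

van Breugel B: The spherical grasshopper problem. arXiv:2307.05359.

Chistikov D, Goulko O, Kent A, Paterson M: Globe-hopping.
arXiv:2001.06442.

Goulko O, Kent A: The grasshopper problem. arXiv:1705.07621.

Kent A, Pital\'ua-Garc\'ia D: Bloch-sphere colorings and Bell
inequalities. Physical Review A 90 (2014), 062124.

Korneichuk N P: Exact Constants in Approximation Theory. Cambridge
University Press, 1991.

Llamas D, Chistikov D, Kent A, Paterson M, Goulko O: Optimal local
simulations of a quantum singlet. arXiv:2504.20953.

Llamas D, Chistikov D, Kent A, Paterson M, Goulko O: The grasshopper
problem on the sphere. arXiv:2603.08579.

Pitowsky I: From George Boole to John Bell -- the origins of Bell's
inequality. In Kafatos M (ed.): Bell's Theorem, Quantum Theory and
Conceptions of the Universe. Kluwer, 1989.

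Rosinger E E: George Boole and the Bell inequalities. arXiv preprint,
June 2004.

Szeg\H{o} G: Orthogonal Polynomials, 4th ed. American Mathematical
Society, 1975.

\end{document}
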